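\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The exact range of long-term memory that brings every
interval map to a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interval maps whose next state is an average of the images
of all earlier states, with power-law weights of order $\alpha$.
Stanislavsky's simulations of the triangular and quadratic maps
suggested that such memory removes chaos once $\alpha$ exceeds about
$0.155$. We prove that for $0<\alpha\le2$ every orbit of every
continuous interval map converges to a fixed point. This range is
exact. For each $\alpha>2$ there is a decreasing piecewise linear map
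with at most countably many convergent orbits. The same
classification holds for the Mann iteration with Ces\`aro means of
order $\alpha$. We also show why a finite simulation displays a
positive threshold. For the triangular map of slope $2r$, the
Liapunov exponent measured over $N$ steps equals
$\max\{\ln2r-\alpha\ln N,0\}$ up to an error
$O(\alpha\ln(1/\alpha))$, uniformly in $N$ and in the initial point.
\end{abstract}

\maketitle

\section*{}
{\bf A chaotic map can be calmed by making it remember its past. It
is natural to expect that weak memory leaves chaos intact and that a
critical strength is needed to remove it. For normalized power-law
memory this expectation is false. Arbitrarily weak memory of this
kind eventually removes chaos and all cycles, whatever the continuous
nonlinearity. The waiting time can be exponentially long in the
inverse order of the memory, so a simulation of fixed length shows a
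transition. A true transition occurs at order two. Beyond it, old
states weigh so much that the memory can sustain oscillations of its
own.}

\section{Introduction}

A continuous map $f$ of an interval may have cycles of all periods
and chaotic orbits. Memory terms change this picture
\cite{fulinski,fick}. Stanislavsky \cite{stan} replaced $f(x_n)$ by a
normalized average of $f(x_0),\dots,f(x_n)$, with weights taken from
a quadrature rule for the fractional integral of order $\alpha$.
From bifurcation diagrams with 3500 iterations he concluded that the
triangular and quadratic maps settle at a fixed point for
$\alpha>\alpha_{\rm crit}\approx0.155$, and that a transition to
chaos survives for small $\alpha$. He also bounded the Liapunov
exponent of the triangular map by its memoryless value. The
normalization is essential here. The fractional maps reviewed in
\cite{edelman} lack it, and they do have cascades of bifurcations.

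Such averages also appear in fixed point theory. Mann \cite{mann}
proved convergence for arithmetic means when $f$ has one fixed point,
and Franks and Marzec \cite{fm} removed this restriction. Rhoades
\cite{rhoades} and Borwein and Borwein \cite{bb} treated weighted
means and further averaging schemes; a perturbed version is studied
in \cite{may}. The basic mechanism in this literature is the relation
$x_{n+1}-x_n=t_n(f(x_n)-x_n)$, which tells in which direction the
orbit moves. It is available for $\alpha=1$, whereas for other orders
the increment depends on the whole history. Recent work on averages
over many past states concerns linear recursions \cite{ew,lm}. In
continuous time, the approach to equilibria in scalar Volterra
equations with monotone or positive definite kernels is a classical
subject \cite{londen,staffans}. We know of no earlier determination
of the orders $\alpha$ for which the discrete iteration converges for
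all continuous maps.

Our aim is to determine these orders. As in the linear analysis of
\cite{lm}, we pass to logarithmic time, where the recursion
approaches a convolution equation. The main difficulty arises for
$\alpha<1$. The kernel is then singular, and since $f$ is only
continuous we cannot differentiate the solution, as the usual energy
method requires. We overcome this with an idea of Loewner
\cite{loewner}, who found that convolution with a completely monotone
kernel produces plane curves of one-signed circulation. We realize it
by an explicit extension to a half-plane, in the spirit of
\cite{cs,bmst}.

Section~\ref{sec2} describes the memory and its limit equation.
Section~\ref{sec3} proves the classification, applies it to the
triangular and quadratic maps, and evaluates the Liapunov exponent.
No numerical work is used.

\section{Mathematical description of the memory}\label{sec2}

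Let $f:[0,1]\to[0,1]$ be continuous, with fixed point set $\Fix f$.
For $x_0\in[0,1]$ consider
\begin{equation}
x_{n+1}=\sum_{i=0}^n w_{n,i}f(x_i),\qquad
w_{n,i}>0,\qquad \sum_{i=0}^n w_{n,i}=1. \label{map}
\end{equation}
Write $a_+=\max\{a,0\}$. The weights of \cite{stan} are, for
$n\ge1$,
\begin{equation}
w_{n,i}=\frac{c_i^{(n)}}{(1+\alpha)n^\alpha},\qquad
c_i^{(n)}=\alpha(1+\alpha)\int_0^n y^{\alpha-1}
(1-|y-n+i|)_+\,dy, \label{stanw}
\end{equation}
and we put $w_{0,0}=1$. Thus $c_n^{(n)}=1$,
$c_0^{(n)}=(1+\alpha)n^\alpha-n^{\alpha+1}+(n-1)^{\alpha+1}$, and
$c_{n-k}^{(n)}=(k+1)^{\alpha+1}-2k^{\alpha+1}+(k-1)^{\alpha+1}$ for
$0<k<n$. The limit $\alpha=0$ is the ordinary map. The formulas make
sense for every $\alpha>0$.

Only the general shape of the weights will matter. Let $j=n+1-i$ be
the age of the state $x_i$. We say that the memory has
\emph{order} $\alpha>0$ if
\begin{equation}
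\Bigl|w_{n,i}-\frac{\alpha j^{\alpha-1}}{(n+1)^\alpha}\Bigr|
\le\frac{Cj^{\alpha-2}}{(n+1)^\alpha}\quad(1\le i\le n),
\qquad w_{n,0}\le\frac{C}{n+1}. \label{order}
\end{equation}
Here and below $C$ denotes constants that depend only on the weights.
By Taylor's formula, the weights (\ref{stanw}) have order $\alpha$.
By Stirling's formula, so do the Ces\`aro weights
$\binom{n-i+\alpha-1}{n-i}/\binom{n+\alpha}{n}$. A third example is
$\bar w_{n,i}=(j^\alpha-(j-1)^\alpha)/(n+1)^\alpha$.

Put $\gamma=\frac12\min\{\alpha,1\}$. Condition (\ref{order}) gives
\begin{equation}
w_{n,i}\le\frac{Cj^{\alpha-1}}{(n+1)^\alpha}\quad(0\le i\le n),
\qquad
\sum_{i=0}^n|w_{n,i}-\bar w_{n,i}|\le\frac{C}{(n+1)^\gamma}.
\label{conseq}
\end{equation}
In particular $w_{n,i}\to0$ for fixed $i$. Hence the limit of a
convergent orbit is a fixed point.

We now introduce logarithmic time. Define
\[
\xi(\tau)=x_{\lfloor e^\tau\rfloor}\quad(\tau\in\mathbb R),\qquad
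K(s)=\alpha e^{-s}(1-e^{-s})^{\alpha-1}\quad(s>0).
\]
All kernels are taken to vanish for $s\le0$, so that
$(K*u)(\tau)=\int_0^\infty K(s)u(\tau-s)\,ds$. The function $K$ is a
probability density. Set $\eta=K*f(\xi)$.

\begin{lemma}\label{lem1}
The function $\eta:\mathbb R\to[0,1]$ is uniformly continuous, and
$|\xi(\tau)-\eta(\tau)|\le Ce^{-\gamma\tau}$ for $\tau\ge0$.
\end{lemma}

\pf Since $K$ is unimodal, for $0<\delta\le1$ we have
\[
\|K(\cdot+\delta)-K\|_{L^1}\le2\sup_s\int_s^{s+\delta}K
\le C\delta^\gamma .
\]
So $K*u$ is uniformly H\"older continuous with exponent $\gamma$
whenever $0\le u\le1$. From $\int_0^sK=(1-e^{-s})^\alpha$ we get
$\eta(\ln(n+1))=\sum_i\bar w_{n,i}f(x_i)$. By (\ref{conseq}) this
differs from $x_{n+1}$ by at most $C(n+1)^{-\gamma}$. Finally,
$\xi=x_{n+1}$ on the interval $[\ln(n+1),\ln(n+2))$, whose length is
at most $1/(n+1)$. \epf

Write $X_\tau=X(\tau+\cdot)$ for the shift of a function $X$. Let
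$\Omega$ be the set of locally uniform limits of sequences
$\eta_{\tau_k}$ with $\tau_k\to\infty$. By the Arzel\`a--Ascoli
theorem, $\Omega$ is nonempty and compact, and it is invariant under
all shifts. By Lemma~\ref{lem1} and dominated convergence, each
$X\in\Omega$ solves the \emph{limit equation}
\begin{equation}
X=K*f(X)\quad\text{on }\mathbb R. \label{limit}
\end{equation}
Let $\mathcal S$ be the set of all continuous solutions
$X:\mathbb R\to[0,1]$ of (\ref{limit}), with the topology of locally
uniform convergence. They are uniformly continuous by the proof of
Lemma~\ref{lem1}. The constant solutions are the fixed points of $f$.

We also need the linear recursion
\[
\phi_0=1,\qquad
\phi_{n+1}(\zeta)=\zeta\sum_{i=0}^nw_{n,i}\phi_i(\zeta).
\]
Each $\phi_n$ is a polynomial with nonnegative coefficients.

\begin{lemma}\label{lem2}
For memory of any order $\alpha>0$,
\[
|\phi_n(\zeta)|\le(n+1)^{C|\zeta|^{1/\alpha}}
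\qquad(\zeta\in\mathbb C,\ n\ge0).
\]
Moreover, there is $t_0>0$ with $\phi_n(t_0)\ge n+1$ for all $n$.
\end{lemma}

\pf Since $i+1=n+2-j$, (\ref{conseq}) gives for all $\nu>0$
\[
\sum_{i=0}^nw_{n,i}\Bigl(\frac{i+1}{n+2}\Bigr)^\nu
\le\frac{C}{(n+1)^\alpha}\sum_{j\ge1}j^{\alpha-1}e^{-\nu j/(n+2)}
\le C_1\nu^{-\alpha}.
\]
For $\zeta\ne0$ take $\nu=(C_1|\zeta|)^{1/\alpha}$. Induction gives
$|\phi_n(\zeta)|\le(n+1)^\nu$. The case $\zeta=0$ is trivial.

By (\ref{conseq}), the total weight of the indices $i\ge n/2$ tends
to $2^{-\alpha}$. Hence the positive numbers
$\sum_iw_{n,i}(i+1)/(n+2)$ have a positive infimum $1/t_0$, and the
lower bound follows by induction. \epf

\section{Analytical results}\label{sec3}

\begin{theorem}\label{main}
Let the memory have order $\alpha>0$.

(a) If $\alpha\le2$, then for every continuous $f:[0,1]\to[0,1]$ and
every $x_0$, the orbit (\ref{map}) converges to a fixed point of $f$.

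(b) If $\alpha>2$, there is a continuous, decreasing, piecewise
linear $f:[0,1]\to[0,1]$ for which the orbit (\ref{map}) converges
for at most countably many $x_0$.
\end{theorem}

\subsection{An energy for the limit equation}

Put $g(x)=f(x)-x$ and $\Phi(x)=-\int_0^xg(y)\,dy$.

\begin{proposition}\label{energy}
For $0<\alpha\le2$ there is a continuous function
$E:\mathcal S\to\mathbb R$ with the following properties.

(i) For each $X\in\mathcal S$, the function $\tau\mapsto E(X_\tau)$
is nonincreasing.

(ii) If this function is constant on $\mathbb R$, then $X$ is
constant.

(iii) $E(p)=\Phi(p)$ for each constant solution $p$.
\end{proposition}

\pf Let $X\in\mathcal S$ and $u=f(X)$.

\medskip\noindent\textbf{The case $\alpha=1$.} Here $X'=g(X)$, and we
take $E(X)=\Phi(X(0))$. Then $dE(X_\tau)/d\tau=-(X')^2$.

\medskip\noindent\textbf{The case $1<\alpha\le2$.} Expand
$1-(1-y)^{\alpha-1}=\sum_{k\ge1}\pi_ky^k$. Then $\pi_k\ge0$ and
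$\sum_k\pi_k=1$. Let $e_a(s)=ae^{-as}$ for $s>0$. Differentiation
gives
\[
K+\frac{K'}{\alpha}=(\alpha-1)e^{-s}(1-e^{-s})^{\alpha-2}
=\sum_k\pi_ke_k .
\]
Since $K(0+)=0$, it follows that $K=\sum_k\pi_k\,e_\alpha*e_k$.
Therefore $X=\sum_k\pi_kY_k$, where $Y_k=e_\alpha*e_k*u$ obeys the
damped oscillator equation
\[
\frac{Y_k''}{k\alpha}+\Bigl(\frac1k+\frac1\alpha\Bigr)Y_k'+Y_k=u .
\]
We have $0\le Y_k\le1$ and $Y_k'=\alpha(e_k*u-Y_k)$. So $Y_k$, $Y_k'$
and $Y_k''/k$ are bounded uniformly in $k$ and $\tau$, which
justifies termwise differentiation. Define
\[
E(X_\tau)=\sum_k\pi_k\Bigl(\frac{Y_k'(\tau)^2}{2k\alpha}
+\frac{Y_k(\tau)^2}{2}\Bigr)-\int_0^{X(\tau)}f(y)\,dy .
\]
This is continuous on $\mathcal S$ by dominated convergence, and it
satisfies (iii). By the oscillator equation and Jensen's inequality,
\[
\frac{d}{d\tau}E(X_\tau)
=-\sum_k\pi_k\Bigl(\frac1k+\frac1\alpha\Bigr)(Y_k')^2
\le-\frac{(X')^2}{\alpha}.
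\]
This proves (i) and (ii).

\medskip\noindent\textbf{The case $0<\alpha<1$.} We construct a smooth
map from a half-plane into the plane. Its Jacobian is nonnegative and
its boundary values lie on the graph of a multiple of $g$. The energy
will decrease by at least a fixed multiple of the area that this map
sweeps out off the graph.

\emph{Step 1: the extension.} For $z>0$ set
\[
m(z)=z^\alpha e^z,\qquad
\rho(z)=\int_z^\infty\frac{dy}{m(y)},\qquad
\kappa=\rho(0)=\Gamma(1-\alpha).
\]
For $s>0$ let $v=1/(e^s-1)$, so that
$\partial_s=-v(1+v)\partial_v$. Define the functions of $(z,s)$
\[
P=(1+v)^{-\alpha}e^{-zv},\quad Q=vP,\quad
G=(\alpha+z+zv)Q,\quad T=\frac{z(1+v)Q}{m}.
\]
Subscripts $z,s,\tau,a$ on functions of two variables denote partial
derivatives. Direct differentiation gives $P_z=-Q$ and $P_s=G$, hence
$G_z=-Q_s$. Also $mT=G-\alpha Q$, and both $mT_z$ and $G_z-G$ equal
$(1+v)(1-\alpha-z-zv)Q$. Thus
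\begin{equation}
mT_z=G_z-G,\qquad mT_s=G_s+\alpha G_z. \label{kern}
\end{equation}
The kernels $Q,G,T$ vanish to infinite order at $s=0$. They and all
their derivatives are $O(e^{-s})$ as $s\to\infty$, locally uniformly
in $z>0$. Hence the following functions of $(z,\tau)$ are smooth:
\[
B=G*u,\qquad R=T*u,\qquad A=R-\rho B .
\]
From (\ref{kern}) and $\rho'=-1/m$ we obtain
\[
A_z=\Bigl(\frac1m-\rho\Bigr)B_z,\qquad
A_\tau=\Bigl(\frac1m-\rho\Bigr)B_\tau+\frac{\alpha}{m}B_z .
\]
The Jacobian of the map $(z,\tau)\mapsto(B,A)$ is therefore
\begin{equation}
J=B_zA_\tau-B_\tau A_z=\frac{\alpha}{m}B_z^2\ge0. \label{jac}
\end{equation}

\emph{Step 2: bounds and boundary values.} As $s$ goes from $0$ to
$\infty$, $P$ increases from $0$ to $1$. So $G(z,\cdot)$ is a
probability density, and $0\le B\le1$. The substitution $y=z(1+v)$
gives
\begin{equation}
R(z,\tau)=\int_z^\infty y^{-\alpha}e^{-y}\,
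u\bigl(\tau+\ln(1-z/y)\bigr)\,dy, \label{R}
\end{equation}
so $0\le R\le\rho$.

Both $Q$ and $G$ are log-concave in $v$, hence unimodal in $s$. The
total variation of each is thus twice its maximum. We have
$Q\le v^{1-\alpha}e^{-zv}$, and $y^\beta e^{-y}\le1$ for $y>0$ and
$0\le\beta\le2$. This gives $Q\le z^{\alpha-1}$ and
$G\le(2+z)z^{\alpha-1}$. Since $B_z=-Q_s*u$ and $B_\tau=G_s*u$,
\begin{equation}
|A|\le\rho(z),\qquad |B_z|\le2z^{\alpha-1},\qquad
|B_\tau|\le2(2+z)z^{\alpha-1}. \label{bounds}
\end{equation}

As $z\to0$, both $G$ and $\alpha Q$ tend pointwise to
$\alpha v(1+v)^{-\alpha}=K$. The convergence holds in $L^1(ds)$, by
Scheff\'e's lemma for $G$ and by monotone convergence for $\alpha Q$.
Also $R\to\kappa u$ uniformly in $\tau$, by (\ref{R}) and the uniform
continuity of $u$. Using (\ref{limit}), we find that uniformly in
$\tau$
\begin{equation}
B\to X,\qquad \alpha Q*u\to X,\qquad A\to\kappa g(X)
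\qquad(z\to0). \label{bdry}
\end{equation}

Now define
\[
E(X_\tau)=\Phi(X(\tau))-\frac1\kappa\int_0^\infty
A(z,\tau)B_z(z,\tau)\,dz .
\]
The integrand is bounded by the integrable function
$2\rho(z)z^{\alpha-1}$. Hence $E$ is continuous on $\mathcal S$. For
a constant solution $B_z=0$, so (iii) holds.

\emph{Step 3: monotonicity.} Given $\varepsilon>0$, choose a
polynomial $h$ with $|h-\kappa g|\le\varepsilon/2$ on $[0,1]$. Choose
a smooth $\chi$ with $0\le\chi'\le1$, with $\chi=0$ on
$[-\varepsilon,\varepsilon]$, and with $\chi'=1$ outside
$[-2\varepsilon,2\varepsilon]$. Put
\[
\psi(x,a)=\chi(a-h(x))-\chi(-h(x)),\qquad
H(x)=-\int_0^x\chi(-h(y))\,dy .
\]
Then $|\psi(x,a)|\le|a|$ and $\psi_a\ge0$. With $\psi$ evaluated at
$(B,A)$,
\[
\partial_\tau(\psi B_z)-\partial_z(\psi B_\tau)=\psi_aJ .
\]
Integrate this identity over $[z_0,z_1]\times[\tau_0,\tau_1]$.

For small $z_0$, (\ref{bdry}) gives $|A-h(B)|\le\varepsilon$ on the
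side $z=z_0$. On that side $\psi B_\tau=\partial_\tau H(B)$, so it
contributes $[H(B(z_0,\tau))]_{\tau_0}^{\tau_1}$. The side $z=z_1$
contributes a term that tends to zero as $z_1\to\infty$, by
(\ref{bounds}) and the bound $\rho(z)\le e^{-z}$ for $z\ge1$. Letting
$z_0\to0$ and $z_1\to\infty$, we get
\[
\Bigl[\int_0^\infty\psi(B,A)B_z\,dz+H(X)\Bigr]_{\tau_0}^{\tau_1}
=\int_{\tau_0}^{\tau_1}\!\int_0^\infty\chi'(A-h(B))\,J\,dz\,d\tau .
\]

Now let $\varepsilon\to0$. Then $\psi(x,a)\to a$ and
$H\to-\kappa\Phi$ uniformly. Also $\chi'(A-h(B))\to1$ at each point
of the open set $D=\{(z,\tau):A\ne\kappa g(B)\}$. Dominated
convergence on the left and Fatou's lemma on the right give
\begin{equation}
\kappa\bigl(E(X_{\tau_0})-E(X_{\tau_1})\bigr)\ge
\iint_{D\cap\{\tau_0<\tau<\tau_1\}}J\,dz\,d\tau\ge0. \label{diss}
\end{equation}
This proves (i).

\emph{Step 4: strictness.} Suppose $E(X_\tau)$ is constant. By
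(\ref{diss}), $J=0$ on $D$. So $(B,A)$ maps the open set $\{J>0\}$
into the graph of $\kappa g$. The image of this set is open by the
inverse function theorem, whereas a graph has empty interior. Hence
$J\equiv0$, and $B_z\equiv0$ by (\ref{jac}). Since
$B_z=-\partial_\tau(Q*u)$, the function $Q*u$ does not depend on
$\tau$. By (\ref{bdry}), neither does $X$. This proves (ii). \epf

\subsection{Convergence of the orbits}

\noindent\textit{Proof of Theorem~\ref{main}(a).} We first show that
$\Omega$ consists of constants. This step follows the standard
argument for Liapunov functions on limit sets \cite{benaim}.

By Tietze's theorem, extend $E|_\Omega$ continuously to the compact
closure of $\{\eta_\tau:\tau\ge0\}$. Put
$\mathcal E(\tau)=E(\eta_\tau)$, and suppose that $\mathcal E$ has no
limit at infinity. The function $\Phi$ is $C^1$ and $\Phi'=0$ on
$\Fix f$, so $\Phi(\Fix f)$ has measure zero by Sard's theorem. We
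can therefore choose
\[
\liminf\mathcal E<c'<c<\limsup\mathcal E,\qquad
c\notin\Phi(\Fix f).
\]
There are times $\sigma_k<\tau_k$ with $\sigma_k\to\infty$ such that
$\mathcal E(\sigma_k)=c'$, $\mathcal E(\tau_k)=c$, and
$\mathcal E\le c$ on $[\sigma_k,\tau_k]$. Along a subsequence,
$\eta_{\tau_k}\to X\in\Omega$ and
$\tau_k-\sigma_k\to s_*\in[0,\infty]$.

If $s_*<\infty$, then $E(X_{-s_*})=c'<c=E(X)$, contrary to (i). If
$s_*=\infty$, then $E(X_{-s})\le c$ for all $s\ge0$, and (i) forces
equality. Any limit point $Y\in\Omega$ of $X_{-s}$ as $s\to\infty$
then has $E(Y_\tau)=c$ for all $\tau$. By (ii) and (iii),
$c\in\Phi(\Fix f)$, again a contradiction.

Thus $\mathcal E$ converges, and $E$ is constant on $\Omega$. By (ii),
every element of $\Omega$ is a constant solution. Together with
Lemma~\ref{lem1}, this shows that as $\tau\to\infty$
\begin{equation}
f(\xi(\tau))-\xi(\tau)\to0,\qquad \xi(\tau-s)-\xi(\tau)\to0,
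\label{slow}
\end{equation}
the latter locally uniformly in $s$. In particular
$x_{n+1}-x_n\to0$, and the limit points of $(x_n)$ fill an interval
$[p_-,p_+]\subset\Fix f$.

It remains to exclude a slow drift along this interval. Let
\[
\bar K(s)=\int_s^\infty K\quad(s>0),\qquad
\ell=\int_0^\infty\bar K\in(0,\infty),\qquad W=\bar K*f(\xi).
\]
The function $W$ is Lipschitz, with $W'=f(\xi)-\eta$ almost
everywhere. By (\ref{slow}) and dominated convergence,
$W-\ell\xi\to0$.

Suppose $p_-<p_+$. Since the steps of the orbit tend to zero, there
are intervals $[\tau_1,\tau_2]$, with $\tau_1$ arbitrarily large, on
which $\xi$ stays in $[p_-,p_+]$ and for which
$\xi(\tau_2)-\xi(\tau_1)\ge(p_+-p_-)/2$. On such an interval
$f(\xi)=\xi$, so $W'=\xi-\eta$. Lemma~\ref{lem1} gives
$|W(\tau_2)-W(\tau_1)|\le Ce^{-\gamma\tau_1}$. This contradicts
$W-\ell\xi\to0$. Hence $p_-=p_+$. \epf

We can now identify the limit for the two maps of \cite{stan}, namely
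the triangular map $\Delta(x)=r(1-|1-2x|)$ and the quadratic map
$qx(1-x)$.

\begin{corollary}
Let the memory have order $0<\alpha\le2$, and let $0<x_0<1$. For the
triangular map with $1/2<r\le1$, $x_n\to2r/(1+2r)$. For the quadratic
map with $1<q\le4$, $x_n\to1-1/q$.
\end{corollary}

\pf The only other fixed point is $0$. All $x_n$ are positive because
$f(x_0)>0$. Suppose $x_n\to0$. Then there are $b>1$ and $N$ with
$f(x_i)\ge bx_i$ for $i\ge N$. Choose $N'\ge N$ such that
$b\sum_{i=N}^nw_{n,i}\ge1$ for $n\ge N'$. Induction gives
$x_n\ge\min_{N\le i\le N'}x_i>0$ for all $n\ge N$, a contradiction.
\epf

\subsection{Memory of order greater than two}

\noindent\textit{Proof of Theorem~\ref{main}(b).} We first find
$\lambda>0$ for which the sequence $\phi_n(-\lambda)$ is unbounded.
We use the Phragm\'en--Lindel\"of argument behind Wiman's theorem on
entire functions of order less than $1/2$ \cite{boas}.

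In the right half-plane, the logarithm of the modulus of a polynomial
is at most the Poisson integral of its boundary values. Apply this to
$z\mapsto\phi_n(z^2)$ at $z=\sqrt{t_0}$, with $t_0$ from
Lemma~\ref{lem2}. For $n\ge1$ we obtain
\[
1\le\frac{\ln\phi_n(t_0)}{\ln(n+1)}\le
\frac1\pi\int_{-\infty}^\infty\frac{\sqrt{t_0}}{t_0+y^2}\,
\frac{(\ln|\phi_n(-y^2)|)_+}{\ln(n+1)}\,dy .
\]
By Lemma~\ref{lem2}, the last fraction is at most $C|y|^{2/\alpha}$.
This is integrable against the Poisson kernel because $\alpha>2$. If
$\phi_n(-\lambda)$ were bounded in $n$ for each $\lambda>0$, the
integral would tend to zero by dominated convergence. So the required
$\lambda$ exists.

Put $\delta=1/(4+4\lambda)$ and $I=[\frac12-\delta,\frac12+\delta]$.
For $0<\mu<1/2$, let $f$ be the continuous function with
$f(1/2)=1/2$, slope $-\lambda$ on $I$, and slope $-\mu$ on the two
remaining pieces of $[0,1]$. Then
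$|f-1/2|\le\lambda\delta+\mu/2\le1/2$, so $f$ maps $[0,1]$ into
itself. Its only fixed point is $1/2$.

An itinerary is a sequence of symbols, each naming one of the three
pieces. Call it \emph{central} if all but finitely many symbols name
$I$. There are countably many central itineraries, and every
convergent orbit has one. Given a central itinerary, let
$\sigma_i\in\{-\lambda,-\mu\}$ be the slope on its $i$th piece, and
define
\begin{equation}
d_0=1,\qquad d_{n+1}=\sum_{i=0}^nw_{n,i}\sigma_id_i. \label{var}
\end{equation}
Each $\sigma_i$ occurs at most once in any monomial of $d_n$. So all
the $d_n$ are polynomials in $\mu$ of degree at most $k$, where $k$
is the number of symbols other than $I$. If the sequence $(d_n)$ were
bounded for $k+1$ values of $\mu$, Lagrange interpolation would make
it bounded for $\mu=\lambda$. But for that value
$d_n=\phi_n(-\lambda)$, which is unbounded.

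Each central itinerary thus excludes only finitely many values of
$\mu$. Choose $\mu\in(0,1/2)$ such that $(d_n)$ is unbounded for all
central itineraries. Two orbits with the same central itinerary
satisfy $x_n-x_n'=(x_0-x_0')d_n$. Both lie in $[0,1]$, so
$x_0=x_0'$. Hence at most countably many orbits converge. \epf

\subsection{The Liapunov exponent and the apparent threshold}

If $f$ has Lipschitz constant $L$, induction and Lemma~\ref{lem2}
show that any two orbits satisfy
\begin{equation}
|x_n-x_n'|\le\phi_n(L)|x_0-x_0'|
\le(n+1)^{CL^{1/\alpha}}|x_0-x_0'|. \label{poly}
\end{equation}
So for no $\alpha>0$ do orbits separate exponentially.

The state of a system with memory is its whole history. Accordingly,
for the triangular map we define the finite-time Liapunov exponent by
\[
\Lambda_N(x_0)=\frac1N\ln\max_{0\le n\le N}
\Bigl|\frac{\partial x_n}{\partial x_0}\Bigr|,
\]
where $x_0\in[0,1)$ and the derivative is taken from the right. We
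have $\Lambda_N\ge0$, and (\ref{poly}) gives $\Lambda_N\to0$. This
replaces the upper bound $\ln2r$ of \cite{stan} by the exact limit.
The next theorem describes how the limit is approached.

\begin{theorem}\label{lyap}
Take the triangular map with the weights (\ref{stanw}). There is an
absolute constant $C_0$ such that
\[
\bigl|\Lambda_N(x_0)-(\ln2r-\alpha\ln N)_+\bigr|
\le C_0\,\alpha\ln(1/\alpha)
\]
for all $0<\alpha\le1/2$, $1/2\le r\le1$, $N\ge1$ and $x_0\in[0,1)$.
\end{theorem}

\pf Let $L=2r$. The derivatives $d_n=\partial x_n/\partial x_0$
satisfy (\ref{var}) with $|\sigma_i|=L$. Put $\theta_n=w_{n,n}$. From
(\ref{stanw}),
\[
\frac{(n+1)^{-\alpha}}{1+\alpha}\le\theta_n\le(n+1)^{-\alpha},\qquad
w_{n,n-k}\le3\alpha k^{\alpha-1}\theta_n\quad(1\le k\le n).
\]
For the last bound, note that the integrand in (\ref{stanw}) is at
most $k^{\alpha-1}$ and is supported in $[k-1,k+1]$. Since
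$ke^{-k/2}\le1$,
\[
\varepsilon:=3\alpha\sum_{k\ge1}k^{\alpha-1}e^{-\alpha k}
\le3\alpha\sum_{k\ge1}\frac{e^{-\alpha k/2}}{k}
=O\bigl(\alpha\ln(1/\alpha)\bigr).
\]
Both quantities compared in the theorem lie in $[0,\ln2]$. We may
therefore assume $\varepsilon\le1/2$.

For the upper bound, set $U_0=1$ and
$U_{n+1}=U_n\max\{e^\alpha,(1+\varepsilon)L\theta_n\}$. Then
$U_{n-k}\le e^{-\alpha k}U_n$, and (\ref{var}) gives $|d_n|\le U_n$
by induction. For $n<N$,
\[
\ln\frac{U_{n+1}}{U_n}\le\alpha+\varepsilon
+(\ln L-\alpha\ln N)_++\alpha\ln\frac{N}{n+1}.
\]
Sum over $n$ and use $N^N/N!\le e^N$ to get
\[
\Lambda_N\le(\ln L-\alpha\ln N)_++2\alpha+\varepsilon .
\]

For the lower bound, set
$b=(1-\varepsilon)LN^{-\alpha}/(1+\alpha)$. Suppose first that
$b\ge e^\alpha$. We claim that $|d_{n+1}|\ge b|d_n|$ for all $n<N$.
If this holds at the earlier steps, then
$|d_{n-k}|\le e^{-\alpha k}|d_n|$, and (\ref{var}) gives
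\[
|d_{n+1}|\ge(1-\varepsilon)L\theta_n|d_n|\ge b|d_n|.
\]
Thus $\Lambda_N\ge\ln b$. If instead $b<e^\alpha$, then
$\Lambda_N\ge0>\ln b-\alpha$. In both cases
\[
\Lambda_N\ge\ln L-\alpha\ln N-2\alpha-2\varepsilon .
\]
Together with $\Lambda_N\ge0$, this completes the proof. \epf

For $r>1/2$ and small $\alpha$, exponential separation therefore lasts
for about $(2r)^{1/\alpha}$ steps, on a logarithmic scale. A long run
of $N$ steps shows a threshold near $\alpha=\ln2r/\ln N$, which tends
to zero very slowly. For $r=1$ and $N=3500$ this leading term is about
$0.085$, of the same order as the value reported in \cite{stan}. The
error term is not negligible at such $\alpha$, and we do not claim to
reproduce the number $0.155$.

\section{Conclusions}

Normalized power-law memory makes every orbit of every continuous
interval map converge exactly when its order lies in $(0,2]$. For the
triangular and quadratic maps, the asymptotic critical order is
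therefore $0$ rather than $0.155$. The cycles and chaotic bands seen
at small positive $\alpha$ are transients, and for the triangular map
Theorem~\ref{lyap} gives the duration of the expanding stage. The
classification depends only on the shape (\ref{order}) of the weights,
so it also covers the Mann iteration with Ces\`aro means of any
positive real order. We have not determined the final rate of
convergence for $\alpha\le2$, or the structure of the nonconvergent
orbits for $\alpha>2$.

\begin{thebibliography}{99}
\bibitem{fulinski} A. Fuli\'nski and A. S. Kleczkowski, Nonlinear maps
with memory, Phys. Scr. \textbf{35}, 119 (1987).
\bibitem{fick} E. Fick, M. Fick, and G. Hausmann, Logistic equation
with memory, Phys. Rev. A \textbf{44}, 2469 (1991).
\bibitem{stan} A. A. Stanislavsky, Long-term memory contribution as
applied to the motion of discrete dynamical systems, Chaos
\textbf{16}, 043105 (2006); arXiv:1111.3214.
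\bibitem{edelman} M. Edelman, Fractional maps as maps with power-law
memory, arXiv:1306.6361.
\bibitem{mann} W. R. Mann, Mean value methods in iteration, Proc.
Amer. Math. Soc. \textbf{4}, 506 (1953).
\bibitem{fm} R. L. Franks and R. P. Marzec, A theorem on mean-value
iterations, Proc. Amer. Math. Soc. \textbf{30}, 324 (1971).
\bibitem{rhoades} B. E. Rhoades, Fixed point iterations using infinite
matrices, Trans. Amer. Math. Soc. \textbf{196}, 161 (1974).
\bibitem{bb} D. Borwein and J. Borwein, Fixed point iterations for
real functions, J. Math. Anal. Appl. \textbf{157}, 112 (1991).
\bibitem{may} R. May, On the convergence of a perturbed one
dimensional Mann's process, arXiv:2504.16154.
\bibitem{ew} J. Epperlein and F. Wirth, Moving-average iteration of
linear maps, arXiv:2609.21442.
\bibitem{lm} S. Lepsveridze and E. Mossel, Sharp threshold for the
convergence of nonstationary averaging, arXiv:2603.16678.
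\bibitem{londen} S.-O. Londen, J. Differential Equations \textbf{14},
106 (1973); SIAM J. Math. Anal. \textbf{5}, 849 (1974).
\bibitem{staffans} O. J. Staffans, Nonlinear Volterra integral
equations with positive definite kernels, Proc. Amer. Math. Soc.
\textbf{51}, 103 (1975).
\bibitem{loewner} C. Loewner, A topological characterization of a
class of integral operators, Ann. of Math. \textbf{49}, 316 (1948).
\bibitem{cs} L. Caffarelli and L. Silvestre, An extension problem
related to the fractional Laplacian, Comm. Partial Differential
Equations \textbf{32}, 1245 (2007).
\bibitem{bmst} A. Bernardis, F. J. Mart\'{\i}n-Reyes, P. R. Stinga,
and J. L. Torrea, Maximum principles, extension problem and inversion
for nonlocal one-sided equations, J. Differential Equations
\textbf{260}, 6333 (2016).
\bibitem{benaim} M. Bena\"{\i}m, Dynamics of stochastic approximation
algorithms, in \textit{S\'eminaire de Probabilit\'es XXXIII}, Lecture
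Notes in Math. 1709 (Springer, Berlin, 1999), p.~1.
\bibitem{boas} R. P. Boas, \textit{Entire Functions} (Academic Press,
New York, 1954).
\end{thebibliography}

\end{document}
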